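\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\preq}{\preccurlyeq}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\journal{}

\begin{document}
\begin{frontmatter}

\title{Short Proofs of the Bounds on the Height of Alternating Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A tower between two languages is a sequence of strings, taken from the two languages in turn, that increases in the subsequence order. Holub, Masopust and Thomazo proved that if two nondeterministic automata of depth at most $n$ over $m$ letters have no infinite tower, then their towers have height at most $1+n+\dots+n^m$, and that a height exponential in $m$ does occur. We give a short proof of the upper bound. It is a single induction on the alphabet, and it needs neither the nested cyclic factorizations nor the weight function of the known proof. We also derive their two exponential lower bounds for nondeterministic automata from one doubling lemma. As a by-product of the first argument, automata with $N$ states in total and no infinite tower have towers of height only $2^{O(N)}$, whatever the alphabet.
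\end{abstract}

\end{frontmatter}

\section{Introduction}
  To separate two languages is to find a language of a prescribed kind that contains one of them and avoids the other. For piecewise testable separators, the obstacle is combinatorial: Czerwi\'nski, Martens and Masopust~\cite{CMM13} showed that a separator exists exactly when the two languages have no infinite tower. For nondeterministic finite automata (NFAs), separability can be tested in polynomial time~\cite{CMM13,PRZ13}. When a separator exists, the height of the finite towers governs the number of rounds of a natural procedure that constructs it~\cite[Section~4]{HMT14}.

  Stern~\cite{Stern85} bounded this height for a piecewise testable language and its complement. For two arbitrary NFAs of depth at most $n$ over $m$ letters, Holub, Masopust and Thomazo~\cite[Theorem~6]{HMT14} obtained the bound $\frac{n^{m+1}-1}{n-1}$, which Holub, Jir\'askov\'a and Masopust~\cite{HJM14} had stated with the number of states in place of the depth. They also constructed NFAs with towers of exponential height~\cite[Theorems~8 and~9]{HMT14}. The later paper~\cite{HMT19} sharpens the lower bounds and shows that the upper bound is asymptotically tight for every fixed alphabet.

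  The only proof of the upper bound that we know of is the one given, with small variations, in~\cite{HJM14,HMT14,HMT19}. It builds greedy cyclic factorizations, related to those of Almeida~\cite{Almeida90}, and refines them from each string of the tower to the next. It then assigns weights to the factorizations, shows that the weights are monotone, and analyzes the case of equality to find an infinite tower.

  Our main contribution is a proof of the same bound without these steps (Theorem~\ref{thm:upper}). We consider arbitrary sequences of paths with increasing labels, and count the consecutive pairs that cannot be turned into an infinite tower. This count is subadditive when the paths are cut into pieces. It is therefore enough to erase the loops of a single path and to apply induction to each loop. We then prove the two exponential lower bounds by iterating one lemma (Theorems~\ref{thm:exp} and~\ref{thm:2exp}). Section~\ref{sec:large}, which is not needed for these results, uses the same method to obtain a single exponential bound that does not depend on the alphabet (Theorem~\ref{thm:large}). No proof below relies on a cited result.

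  Several ingredients are not new. Pumping two cycles over a common alphabet is the standard source of infinite towers and of inseparability~\cite{CMM13,PRZ13,HJM14}, and our induction ends in the recurrence that defines the weights in~\cite{HJM14,HMT14}. Place and Zeitoun~\cite{PZ14} locate the alternations of a product of chains in its factors, in their work on quantifier alternation. The automata and strings of Section~\ref{sec:lower} are essentially those of~\cite{HJM14,HMT14}, as is the idea of deleting a prefix to exclude infinite towers. The simplification there is that the inductive step is proved once, for an arbitrary pair of automata.

\section{Preliminaries}
  Alphabets are finite, and $\eps$ is the empty string.

  \paragraph{Automata}
  An NFA may have several initial states and has no $\eps$-transitions. A DFA has one initial state and exactly one transition for each state and letter. A {\em path\/} is a sequence of consecutive transitions, possibly an empty one at a given state, and its {\em label\/} is the string it reads. It is a path {\em over\/} $\Gamma$ if its label lies in $\Gamma^*$. A path is {\em closed\/} if it ends where it starts, and {\em simple\/} if it repeats no state. The {\em depth\/} of an NFA is the largest number of states on a simple path. A state {\em has a cycle over\/} $\Gamma$ if it lies on a closed path whose label contains all letters of $\Gamma$ and no others. In particular, every state has a cycle over $\emptyset$.

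  \paragraph{Embedding}
  We write $u\preq v$, and say that $u$ {\em embeds\/} into $v$, if $u$ arises from $v$ by deleting letters. We have $u\preq v_1\cdots v_k$ if and only if $u=u_1\cdots u_k$ for some strings $u_j\preq v_j$.

  \paragraph{Towers}
  A {\em tower\/} between languages $K$ and $L$ is a finite or infinite sequence $w_1\preq w_2\preq\cdots$ whose odd terms lie in one of the languages and whose even terms lie in the other. Its {\em height\/} is the number of terms. A string $w\in K\cap L$ gives the infinite tower $w,w,\ldots$, so languages with no infinite tower are disjoint; for disjoint languages, our definition coincides with that of~\cite{HMT14}. By dropping its first term if necessary, we may let an infinite tower begin in whichever language we prefer. Towers between automata are towers between the languages they accept.

\section{The upper bound on the height of towers}\label{sec:upper}

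  \begin{thm}[{\cite[Theorem~6]{HMT14}}]\label{thm:upper}
    Let $A_0$ and $A_1$ be NFAs of depth at most $n$ over an alphabet $\Sigma$ with $m$ letters. If they have no infinite tower, then every tower between them has height at most $1+n+\dots+n^m$, which equals $\frac{n^{m+1}-1}{n-1}$ for $n>1$.
  \end{thm}

  All paths below are paths in the disjoint union of $A_0$ and $A_1$. For a path $\pi$, let $L(\pi)$ be the set of labels of all paths with the same first state and the same last state as $\pi$. Two paths $\pi$ and $\rho$ are {\em linked\/} if there is an infinite tower between $L(\pi)$ and $L(\rho)$. A {\em chain\/} is a sequence of paths $\pi_1,\dots,\pi_r$ whose labels satisfy $w_1\preq\dots\preq w_r$, and a {\em break\/} of the chain is an index $i<r$ such that $\pi_i$ and $\pi_{i+1}$ are not linked. A path over $\Gamma$ is {\em $\Gamma$-full\/} if it visits a state that has a cycle over $\Gamma$. We need three observations.

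  \begin{itemize}
    \item[(A)] {\em A chain whose last label is a letter has at most one break.} The label changes at most once along such a chain, and paths with equal labels are linked.

    \item[(B)] {\em Any two $\Gamma$-full paths are linked.} If $\pi$ is $\Gamma$-full, then every $x\in\Gamma^*$ embeds into a string of $L(\pi)\cap\Gamma^*$: insert $|x|$ turns of the cycle into $\pi$. Applying this to the two paths in turn yields an infinite tower.

    \item[(C)] {\em If the last label of a chain is $v_1\cdots v_k$, then the chain can be cut into $k$ chains with last labels $v_1,\dots,v_k$, and each of its breaks is a break of one of them.} Following the embeddings from $i=r$ down to $i=1$, write $\pi_i=\pi_{i,1}\cdots\pi_{i,k}$ so that $\pi_{1,j},\dots,\pi_{r,j}$ is a chain with last label $v_j$ for every $j$. Suppose that $\pi_{i,j}$ and $\pi_{i+1,j}$ are linked for every $j$. Concatenate the $k$ infinite towers term by term, letting the $j$th begin in $L(\pi_{i,j})$. Since $L(\pi_{i,1})\cdots L(\pi_{i,k})\subseteq L(\pi_i)$, and likewise for $i+1$, the result links $\pi_i$ and $\pi_{i+1}$.
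  \end{itemize}

  \begin{proof}[Proof of Theorem~\ref{thm:upper}]
    Given a tower of height $r$, choose an accepting path for each of its strings. These paths form a chain. An infinite tower linking two consecutive paths would be an infinite tower between $A_0$ and $A_1$, so the chain has $r-1$ breaks. It thus suffices to prove, by induction on $k$, that
    \[
      \text{a chain over a set $\Gamma$ of $k$ letters has at most } g(k)=n+n^2+\dots+n^k \text{ breaks.}
    \]
    If all paths of the chain are $\Gamma$-full, as is the case for $k=0$, there is no break by~(B). Otherwise, let $\pi_s$ be the last path that is not $\Gamma$-full. By~(B), no index greater than $s$ is a break. Write
    \[
      \pi_s=\gamma_1\,t_1\,\gamma_2\,t_2\cdots t_{\ell-1}\,\gamma_\ell\,,
    \]
    where the $\gamma_j$ are closed paths, possibly empty, and the transitions $t_1,\dots,t_{\ell-1}$ form a simple path. (Let $\gamma_1$ run up to the last visit to the first state, let $t_1$ be the next transition, and continue in the same way.) Then $\ell\le n$, and every $\gamma_j$ misses a letter of $\Gamma$, because $\pi_s$ is not $\Gamma$-full.

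    Use~(C) to cut the chain $\pi_1,\dots,\pi_s$ along this factorization. Each of the $\ell$ chains that end with some $\gamma_j$ is over a set of $k-1$ letters, so it has at most $g(k-1)$ breaks. Each of the $\ell-1$ chains that end with some $t_j$ has at most one break by~(A). Counting also the index $s$, we get at most $n\,g(k-1)+(n-1)+1=g(k)$ breaks.
  \end{proof}

\section{The lower bound on the height of towers}\label{sec:lower}
  One new letter and one new state suffice to double the height of a tower.

  \begin{lem}\label{lem:double}
    Let $A$ and $B$ be NFAs over $\Sigma$ with no infinite tower and with a tower of height $r$ that begins in $L(A)$ and ends in $L(B)$. Then there are NFAs $A'$ and $B'$ over $|\Sigma|+1$ letters with no infinite tower and with a tower of height $2r$ that begins in $L(A')$ and ends in $L(B')$. The automaton $A'$ has one state more than $A$. The automaton $B'$ has the same states as $B$, and it is a DFA if $B$ is.
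  \end{lem}
  \begin{proof}
    Let $c$ be a new letter. To obtain $A'$, add to $A$ one more initial state, which is not accepting, has self-loops under $\Sigma$, and has $c$-transitions to all initial states of $A$. Thus $L(A')=L(A)\cup\Sigma^*c\,L(A)$. To obtain $B'$, add to $B$ the $c$-transitions from all states to all initial states.

    Let $w_1,\dots,w_r$ be the given tower. Both new automata can read $w_rc$ and arrive at any of their old initial states. Hence
    \[
      w_1,\ \dots,\ w_r,\ w_rc\,w_1,\ \dots,\ w_rc\,w_r
    \]
    is the required tower.

    Call the longest $c$-free suffix of a string its {\em tail}. The tails of strings of $L(A')$ lie in $L(A)$, and the tails of strings of $L(B')$ lie in $L(B)$. In an infinite tower between $A'$ and $B'$, every string embeds into a string of $L(A')$, and so contains at most one $c$. From some point on, either no string contains $c$ or every string contains it exactly once. From that point on, the tails form an infinite tower between $A$ and $B$, a contradiction.
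  \end{proof}

  \begin{thm}[{\cite[Theorem~8]{HMT14}}]\label{thm:exp}
    For each $m\ge 0$, some $(m+1)$-state NFA and some two-state DFA over $m+1$ letters have a tower of height $2^{m+1}$ but no infinite tower.
  \end{thm}
  \begin{proof}
    Over the alphabet $\{b\}$, take the one-state NFA for $\{\eps\}$ and the two-state DFA for $b^+$. They have the tower $\eps,b$ and no infinite tower. Apply Lemma~\ref{lem:double} $m$ times.
  \end{proof}

  \begin{thm}[{\cite[Theorem~9]{HMT14}}]\label{thm:2exp}
    For each $m\ge 1$, some two $(m+1)$-state NFAs over $2m$ letters have a tower of height $\Omega(2^{2m})$ but no infinite tower.
  \end{thm}
  \begin{proof}
    Remove the first and the last string from the tower of Theorem~\ref{thm:exp}. What remains begins in the language of the DFA and ends in that of the NFA. We may therefore apply Lemma~\ref{lem:double} another $m-1$ times with the roles of the automata exchanged. Both automata then have $m+1$ states, there are $2m$ letters, and the height is $2^{m-1}(2^{m+1}-2)=2^{2m}-2^m$.
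  \end{proof}

  The height $2^{2m}-2^m+2$ computed in the proof in~\cite{HMT14} is reached by the same automata. If $z$ is the last string of our tower, put $\eps$ before the tower and $zb$ after it.

\section{Towers over large alphabets}\label{sec:large}
  Open Problem~2 of~\cite{HMT19} concerns two NFAs with $N$ states in total, depth at most $n$, at least $N$ letters, and no infinite tower. It asks whether the height of towers is at most $\frac{n^{N+1}-1}{n-1}$, or even at most $2^N$. Counting breaks gives the second bound up to a constant factor in the exponent, which we do not try to optimize.

  \begin{thm}\label{thm:large}
    If two NFAs with $N$ states in total have no infinite tower, then every tower between them has height at most $2^{11N}$.
  \end{thm}

  We keep the notions of Section~\ref{sec:upper} and first replace $|\Gamma|$ by a parameter that is bounded in terms of $N$. The {\em $\Gamma$-components\/} are the strongly connected components, including trivial ones, of the disjoint union of the automata restricted to the letters of $\Gamma$. For a $\Gamma$-component $C$, let $\Gamma_C$ be the set of letters of $\Gamma$ that label a transition inside $C$. We call $C$ {\em saturated\/} if $\Gamma_C=\Gamma$; all its states then have a cycle over $\Gamma$. Let a saturated $\Gamma$-component score $2$ and any other score $1$, and let $h(\Gamma)$ be $2N$ minus the total score. Then $0\le h(\Gamma)<2N$.

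  \begin{lem}\label{lem:rank}
    If the $\Gamma$-component $C$ is not saturated, then $h(\Gamma_C)<h(\Gamma)$.
  \end{lem}
  \begin{proof}
    Pass from $\Gamma$ to $\Gamma_C$. A component that splits leaves parts that together score at least $2$. A component that does not split stays saturated if it was saturated. Finally, $C$ does not split and becomes saturated. So the total score increases.
  \end{proof}

  Let $\|\pi\|$ be the number of distinct states on a path $\pi$, and let the {\em cost\/} of a break $i$ be $2^{-\|\pi_i\|-\|\pi_{i+1}\|}$.

  \begin{lem}\label{lem:cost}
    The breaks of a chain over $\Gamma$ have total cost at most $32^{h(\Gamma)}$.
  \end{lem}
  \begin{proof}
    We use induction on $h(\Gamma)$. If all $\Gamma$-components are saturated, there is no break by~(B). Otherwise $h(\Gamma)\ge 1$ by Lemma~\ref{lem:rank}, and we put $M=32^{h(\Gamma)-1}$. Call a string {\em small\/} if it is a letter of $\Gamma$ or lies in $\Gamma_C^*$ for some unsaturated $\Gamma$-component $C$. If the last label of a chain is small, then its breaks have total cost at most $M$, either by~(A) or by Lemma~\ref{lem:rank} and induction.

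    For $w\in\Gamma^*$, let $d(w)$ be the least $k\ge1$ such that $w$ is a product of $k$ small strings. Subsequences of small strings are small, so $u\preq w$ implies $d(u)\le d(w)$. A {\em crossing\/} is a transition between different $\Gamma$-components. A path over $\Gamma$ that is not $\Gamma$-full visits only unsaturated components. If such a path has label $w$ and $e$ crossings, then
    \begin{equation}\label{eq:cross}
      d(w)\le 2e+1 .
    \end{equation}

    Let $w_i$ be the label of $\pi_i$. Fix $k\ge1$ and consider a break $i$ with $d(w_i)=k$. By~(B), some $\pi\in\{\pi_i,\pi_{i+1}\}$ is not $\Gamma$-full. There are two cases.

    Suppose that $d(w_{i+1})>k$, which happens for at most one such $i$. By~\eqref{eq:cross}, the path $\pi$ has at least $(k-1)/2$ crossings. It never returns to a component it has left, so it visits at least that many states. Hence the break costs at most $2^{(1-k)/2}\le 2^{(3-k)/2}M$.

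    Otherwise, $i$ is a break of the subchain formed by the consecutive paths whose labels have $d$ equal to $k$. By~(C), cut this subchain, once and for all, into $k$ chains with small last labels. Then $i$ is a break of one of them, say the $j$th. Write $\pi=\pi'\pi''\pi'''$, where $\pi''$ is the piece in the $j$th chain, and let $e$ be the total number of crossings of $\pi'$ and $\pi'''$. The label of $\pi''$ is small, so~\eqref{eq:cross} applied to $\pi'$ and $\pi'''$ gives $k\le 2e+3$. The sources of the crossings of $\pi'$ and the targets of the crossings of $\pi'''$ are $e$ distinct states that do not lie on $\pi''$. Thus $\|\pi\|\ge\|\pi''\|+e$, and the cost of the break is at most $2^{-e}\le 2^{(3-k)/2}$ times its cost in the $j$th chain. Together, the breaks of this case cost at most $2^{(3-k)/2}\,kM$.

    Summing over $k$, we bound the total cost by
    \[
      M\sum_{k\ge1}(k+1)\,2^{(3-k)/2}=(16+10\sqrt2)\,M<32M . \qedhere
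    \]
  \end{proof}

  \begin{proof}[Proof of Theorem~\ref{thm:large}]
    Accepting paths for a tower of height $r$ form a chain with $r-1$ breaks. Consecutive paths lie in different automata, so every break costs at least $2^{-N}$. Lemma~\ref{lem:cost} gives $(r-1)\,2^{-N}\le 32^{2N-1}$, and hence $r\le 2^{11N}$.
  \end{proof}

\section{Conclusions}
  The upper bound of~\cite{HMT14} follows from one induction on the number of breaks in a chain of paths, and its two exponential lower bounds for NFAs follow from one doubling step. By Theorems~\ref{thm:exp} and~\ref{thm:large}, the greatest height of a tower between two NFAs with $N\ge3$ states in total and no infinite tower lies between $2^{N-2}$ and $2^{11N}$. We do not know the optimal constant in the exponent. In particular, the bound $2^N$ proposed in~\cite{HMT19} is neither proved nor refuted here.

\begin{thebibliography}{9}

\bibitem{Almeida90}
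J.~Almeida, Implicit operations on finite $\mathcal{J}$-trivial semigroups and a conjecture of I.~Simon, Journal of Pure and Applied Algebra 69 (1990) 205--218.

\bibitem{CMM13}
W.~Czerwi\'nski, W.~Martens, T.~Masopust, Efficient separability of regular languages by subsequences and suffixes, in: ICALP 2013. arXiv:1303.0966.

\bibitem{HJM14}
\v{S}.~Holub, G.~Jir\'askov\'a, T.~Masopust, On upper and lower bounds on the length of alternating towers, in: MFCS 2014. arXiv:1404.4495.

\bibitem{HMT14}
\v{S}.~Holub, T.~Masopust, M.~Thomazo, Alternating towers and piecewise testable separators, 2014. arXiv:1409.3943.

\bibitem{HMT19}
\v{S}.~Holub, T.~Masopust, M.~Thomazo, On the height of towers of subsequences and prefixes, Information and Computation 265 (2019). Cited with the numbering of arXiv:1705.02813.

\bibitem{PRZ13}
T.~Place, L.~van Rooijen, M.~Zeitoun, Separating regular languages by piecewise testable and unambiguous languages, in: MFCS 2013. arXiv:1304.6734.

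\bibitem{PZ14}
T.~Place, M.~Zeitoun, Going higher in the first-order quantifier alternation hierarchy on words, in: ICALP 2014. arXiv:1404.6832.

\bibitem{Stern85}
J.~Stern, Characterizations of some classes of regular events, Theoretical Computer Science 35 (1985) 17--42.

\end{thebibliography}

\end{document}
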